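\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Stationary vacuum spacetimes with boundary]{A short proof of ellipticity and the manifold theorem for stationary vacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Z.~An. The stationary vacuum equations are elliptic for the natural boundary data of the projection formalism, and their moduli space is a Banach manifold on which the boundary map is Fredholm of index $0$. Green's identity produces charts directly from the Cauchy data, so no slice theorem is needed. Unique continuation is reduced to an elementary estimate for a first order system.
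\end{abstract}
\maketitle

\section{Introduction}
A Ricci flat Lorentzian $4$-manifold with a timelike Killing field $\partial_t$ is called a stationary vacuum spacetime. Minkowski space and the far regions of the Schwarzschild and Kerr solutions are the basic examples. The projection formalism \cite{G} writes the metric as
$$g^{(4)}=-e^{2u}(dt+\vartheta)^2+g_S,$$
where $g_S,u,\vartheta$ live on the space $S$ of orbits of $\partial_t$. We treat the exterior problem, $S=\{x\in\mathbb R^3:|x|\ge1\}$. The twist form $-\frac12e^{3u}\star d\vartheta$ is then the differential of a function $\phi$, and the vacuum equations become
\begin{equation}\label{field}
\begin{cases}
Ric_{g_S}-D^2u-du\otimes du-2e^{-4u}(d\phi\otimes d\phi-|d\phi|^2g_S)=0,\\
\Delta_{g_S}u-|du|^2-2e^{-4u}|d\phi|^2=0,\\
\Delta_{g_S}\phi+3\langle du,d\phi\rangle=0,
\end{cases}
\end{equation}
with $\Delta=-\tr D^2$. Motivated by Bartnik's quasi-local mass, An \cite{An1} prescribed on $\partial S$ the data
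\begin{equation}\label{data}
\big(g_S^T,\ H_{g_S},\ \mathbf n_{g_S}(\phi)\big).
\end{equation}
Here $g_S^T$ is the induced metric, $\mathbf n$ is the unit normal pointing out of $S$, and $H=\dv\mathbf n$ is the mean curvature. We reprove the two main results of that paper.

\begin{theorem}\label{T1}
The equations \eqref{field} with the boundary data \eqref{data} form an elliptic boundary value problem modulo gauge. Precisely, the linearized problem satisfies the Agmon--Douglis--Nirenberg conditions both in the Bianchi gauge and in the divergence gauge.
\end{theorem}

Fix $m\ge2$, $0<\alpha<1$ and $\frac12<\delta<1$. Let $\mathcal E_C$ be the space of $C^{m,\alpha}$ solutions of \eqref{field} that are asymptotically flat of order $\delta$, modulo the diffeomorphisms that fix $\partial S$ pointwise. The data \eqref{data} define a map
$$\Pi:\mathcal E_C\to Met^{m,\alpha}(\partial S)\times C^{m-1,\alpha}(\partial S)\times C^{m-1,\alpha}(\partial S).$$

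\begin{theorem}\label{T2}
With the quotient topology, $\mathcal E_C$ is an infinite dimensional $C^\infty$ Banach manifold. The map $\Pi$ is $C^\infty$ and Fredholm of index $0$.
\end{theorem}

The equivalence relation is the one stated in the introduction of \cite{An1}. A further normalization at infinity appears in \cite[\S2.3]{An1}. It has to be dropped, because $\Pi$ is not Fredholm if it is imposed; see Remark \ref{rem}.

The proof in \cite{An1} transfers a priori estimates from one gauge to the other and uses a slice theorem. It obtains unique continuation from $H$-harmonic coordinates and the argument of Anderson--Herzlich \cite{AH}, followed by an extension of local gauge fields. None of these steps is needed here. In \S3 one computation with boundary symbols gives both ellipticity and the index. In \S4 the charts are finite rank modifications of the boundary data, and they are invariant under diffeomorphisms from the start. For unique continuation we use that in dimension three the Ricci tensor determines the curvature. In an orthonormal frame the problem then becomes an ODE along rays coupled to a div--curl system, which is treated globally on $S$. The analytic facts that we quote are listed in \S5.1.

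Several ingredients come from earlier work. The conformal form of the equations and the action are as in \cite{An1}, which extends the results of Anderson \cite{A} and Anderson--Khuri \cite{AK}. Those two papers also find the index by deforming the boundary conditions. In the static case, An and Huang \cite{AnH1,AnH2} identified the correct diffeomorphism group and a finite dimensional cokernel coming from infinity, which they removed by modifying the system. Our gauge operator is an analogue of theirs, and they too rely on a Green identity. That such an identity makes a moduli space Lagrangian is familiar from other problems \cite{MP}. Carleman estimates for coupled PDE--ODE systems were applied to Einstein metrics in \cite{Bi,Al,WY,CD}. Our ODE is Kostant's Killing transport \cite{Ko} with a source, and our weight is the classical one for Dirac operators \cite{Bo}. For Bartnik's own boundary data, see \cite{An2,E}.

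\section{Background Discussion}
\subsection{Asymptotic flatness}
Let $r=|x|$ and let $g_F$ be the flat metric. A tensor field lies in $C^{l,\alpha}_\nu$ if its Cartesian components $f$ have finite norm
$$\sup_{R\ge1}R^\nu\|f(R\,\cdot)\|_{C^{l,\alpha}(\{1\le r\le2\})}.$$
The space $C^l_\nu$ is defined likewise. Let $\mathcal M$ be the set of triples $y=(g,u,\phi)$, with $g$ a metric, such that $(g-g_F,u,\phi)\in C^{m,\alpha}_\delta$. We write $\Phi=(u,\phi)$. Deformations are written $k=(h,\xi)$ with $\xi=(v,\sigma)$. Let $\mathcal H$ and $\mathcal F$ be the spaces of such pairs of class $C^{m,\alpha}_\delta$ and $C^{m-2,\alpha}_{\delta+2}$, respectively. A prime on a map defined on $\mathcal M$ denotes its linearization. Vector fields and $1$-forms are identified by $g$.

\subsection{Conformal transformation}
Put $g=e^{2u}g_S$. This substitution is a diffeomorphism of $\mathcal M$ that commutes with pull-backs. We have
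\begin{gather*}
Ric_g=Ric_{g_S}-D^2u+du\otimes du+(\Delta_{g_S}u-|du|^2)g_S,\\
e^{2u}\Delta_gf=\Delta_{g_S}f-\langle du,df\rangle,
\end{gather*}
with the right sides computed in $g_S$. From now on all operations refer to $g$. The system \eqref{field} becomes $E(y)=0$, where $E:\mathcal M\to\mathcal F$ is the smooth map
$$E(y)=\big(2Ric-2\Phi^*G,\ \ \Delta u-2e^{-4u}|d\phi|^2,\ \ \Delta\phi+4\langle du,d\phi\rangle\big)$$
and $G=2du^2+2e^{-4u}d\phi^2$. The last two entries are minus the tension field of $\Phi:(S,g)\to(\mathbb R^2,G)$. Let $\mathbb E=E^{-1}(0)$.

We use the symmetric pairing
$$(k_1,k_2)_y=\int_S\tfrac12\langle h_1,h_2\rangle-\tfrac14\tr h_1\tr h_2+2G(\xi_1,\xi_2).$$
It is indefinite but nondegenerate. It converges on $C^0_{\nu+2}\times C^0_\nu$ whenever $\nu>\frac12$. Define
$$K_yX=(L_Xg,\,d\Phi(X)),\qquad V_yk=\beta h+2G(\xi,d\Phi),$$
where $\beta h=-\dv h+\frac12d\tr h$ is the Bianchi operator. We drop the subscript $y$ when it is clear. Let $\mathcal W$ be the space of vector fields in $C^{m-1,\alpha}_{\delta+1}$ that vanish on $\partial S$. Integration by parts gives
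\begin{equation}\label{adj}
(KW,k)=\int_S\langle W,Vk\rangle\qquad(W\in\mathcal W,\ k\in C^1_\delta).
\end{equation}
The contracted Bianchi identity and the usual variation formulas \cite{Be} give
\begin{gather}
V_yE(y)=0\quad\text{for smooth }y,\label{bianchi}\\
VKX=\Delta X-Ric(X)+2\Phi^*G(X),\label{VK}\\
(E'+KV)k=\Delta k+\text{lower order terms}.\label{lap}
\end{gather}
In Cartesian coordinates the operators \eqref{VK} and \eqref{lap} have the form considered in Lemma \ref{fred}.

\subsection{The moduli space}
Let $\mathcal D$ be the set of diffeomorphisms $\psi$ of $S$ that fix $\partial S$ pointwise and satisfy $\psi-Ox\in C^{m+1,\alpha}_{\delta-1}$ for some $O\in SO(3)$. The next lemma shows that the condition at infinity is automatic, so that $\mathcal E_C=\mathbb E/\mathcal D$.

\begin{lemma}\label{group}
Let $\psi$ be a $C^2$ diffeomorphism of $S$ fixing $\partial S$ pointwise. If $\psi^*y=\bar y$ with $y,\bar y\in\mathcal M$, then $\psi\in\mathcal D$. The projection $\mathbb E\to\mathcal E_C$ is open, and $\mathcal E_C$ is Hausdorff.
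\end{lemma}
\begin{proof}
Both metrics are uniformly equivalent to $g_F$. So $\partial\psi$ and its inverse are bounded, and $|\psi|$ is comparable to $r$. Iterating the identity
$$\partial_i\partial_j\psi^k=\bar\Gamma^l_{ij}\partial_l\psi^k-(\Gamma^k_{ab}\circ\psi)\,\partial_i\psi^a\partial_j\psi^b$$
gives $\partial^2\psi\in C^{m-1,\alpha}_{\delta+1}$. Integration along rays and great circles gives $\partial\psi-O\in C^{m,\alpha}_\delta$ for a constant matrix $O$. This matrix is a rotation because $\psi$ is an isometry and preserves orientation. Thus $\psi\in\mathcal D$.

It follows that $\mathcal D$ is a group. Each element acts on $\mathcal M$ by a continuous affine map, so the projection is open. Suppose $y_j\to y$ and $\psi_j^*y_j\to\bar y$. The bounds above are uniform in $j$, so a subsequence of $\psi_j$ converges in $C^2_{loc}$ to a diffeomorphism with $\psi^*y=\bar y$. Hence the equivalence relation is closed and the quotient is Hausdorff.
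\end{proof}

\begin{remark}\label{rem}
In \cite[\S2.3]{An1} the diffeomorphisms are also asked to approach the identity at the rate $r^{-\delta}$. Suppose we divide by that smaller group. Take distinct $s_1,\dots,s_N\in(0,1-\delta)$ and a cutoff $\rho$ that is $0$ near $\partial S$ and $1$ near infinity. For small $c\in\mathbb R^N$ put $\psi_c=Id+\rho\sum c_jr^{s_j}\partial_1$. The solutions $(\psi_c^*g_F,0,0)\in\mathbb E$ all have the same boundary data. An equivalence $\psi$ between two of them satisfies $\psi_c=\psi_{\bar c}\circ\psi$, and $\psi-Id$ is unbounded unless $c=\bar c$. So one fibre of $\Pi$ contains injective continuous images of balls of every dimension, all through one point. This is impossible for a Fredholm map. The group $\mathcal D$ is the one used in \cite{AnH2}.
\end{remark}

As infinitesimal diffeomorphisms we use the Banach space
$$\mathcal X=\{X\in C^{2,\alpha}_{-1}:\ X|_{\partial S}=0,\ L_Xg_F\in C^{1,\alpha}_\delta\},$$
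with the sum of the two norms. The operator $K_y:\mathcal X\to C^{1,\alpha}_\delta$ is bounded and depends continuously on $y\in\mathcal M$.

\begin{lemma}\label{gauge}
{\rm(a)} $(E(y),K_yX)_y=0$ for all $y\in\mathcal M$ and $X\in\mathcal X$.

{\rm(b)} If $y\in\mathbb E$, then $VK:\mathcal X\to C^{0,\alpha}_{\delta+1}$ is onto.
\end{lemma}
\begin{proof}
(a) If $y$ is smooth and equals $(g_F,0,0)$ near infinity, integrate \eqref{bianchi} against $X$. For $\frac12<\nu<\delta$, such $y$ are dense in $\mathcal M$ in the $C^2_\nu$ norm, and the left side is continuous in that norm.

(b) Given $f\in C^{0,\alpha}_{\delta+1}$, use \S5.1 to find $X_1\in C^{2,\alpha}_{\delta-1}$ that vanishes near $\partial S$ and solves $\Delta_{g_F}X_1=f$ for large $r$. Then $f-VKX_1\in C^{0,\alpha}_{\nu+2}$ with $\nu=2\delta-1\in(0,1)$. By \eqref{VK}, $VK=\Delta+Ric$, and $Ric=\Phi^*G\ge0$. The Dirichlet problem for this operator on $C^{2,\alpha}_\nu$ has index $0$ by Lemma \ref{fred}, since it deforms linearly to the flat one. It is injective by the maximum principle for $|X|^2$. So $VKX_2=f-VKX_1$ for some $X_2\in C^{2,\alpha}_\nu$ vanishing on $\partial S$, and $X_1+X_2\in\mathcal X$.
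\end{proof}

\subsection{Boundary conditions}
Let $A$ be the second fundamental form of $\partial S$ and $d\mu$ its area density, both for $g$. Define
\begin{align*}
q(y)&=\big(e^{-2u}g^T,\ \ (H-2\mathbf n(u))\,d\mu,\ \ e^{-4u}\mathbf n(\phi)\,d\mu\big),\\
p(y)&=\big(e^{2u}(Hg^T-A)^\sharp\,d\mu,\ \ -2u,\ \ 4\phi\big),
\end{align*}
where $\sharp$ raises both indices. The map $q$ takes values in the Banach space $\mathcal B$ of triples formed by a symmetric $2$-tensor of class $C^{m,\alpha}$ and two densities of class $C^{m-1,\alpha}$ on $\partial S$. For $e\in\mathcal B$, let $\langle p,e\rangle$ be the integral over $\partial S$ of the natural contraction.

Both $q$ and $p$ are smooth and $\mathcal D$-invariant. The pair $(q,p)$ and the Cauchy data $(g^T,A,\Phi,\mathbf n(\Phi))$ are smooth pointwise functions of each other. Since $H_{g_S}=e^u(H-2\mathbf n(u))$ and $\mathbf n_{g_S}=e^u\mathbf n$, we have
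\begin{equation}\label{Piq}
\Pi=\big(q_1,\ e^{-u}q_2/d\mu_{q_1},\ e^{3u}q_3/d\mu_{q_1}\big),
\end{equation}
where $d\mu_{q_1}$ is the area density of the metric $q_1$.

\begin{lemma}[Green's identity]\label{green}
At any $y\in\mathbb E$, for all $k,l\in\mathcal H$,
$$(E'k,l)-(k,E'l)=\langle p'k,q'l\rangle-\langle p'l,q'k\rangle.$$
\end{lemma}
This expresses the symmetry of the second variation of the action, and is checked in \S5.2.

The gauged problems in Theorem \ref{T1} are those of \cite{An1}. Fix a reference metric $\tilde g$. In the \emph{Bianchi gauge} one adds $L_Wg$, with $W=\beta_{\tilde g}g$, to the first entry of $E$. In the \emph{divergence gauge} one first applies $T\mapsto T-\frac12(\tr T)g$ to that entry, and then adds $L_Wg$ with $W=-\dv_{\tilde g}g$. In both cases one imposes $W=0$ on $\partial S$, in addition to \eqref{data}, and linearizes at $g=\tilde g$.

\section{Ellipticity}
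Ellipticity in the sense of \cite{ADN} is tested on the model problem. Freeze the coefficients, drop lower order terms, and work on the flat half space $x^0\le0$ with $\mathbf n=\partial_0$. The interior symbol must be invertible; in dimension three this implies proper ellipticity. There must be eight boundary conditions for our eight unknowns, as is the case. Finally, for every tangential $\zeta\ne0$, the homogeneous model problem must have no nonzero solution $e^{i\zeta\cdot x}U(x^0)$ with $U$ exponentially decaying. This last requirement is the complementing condition.

\subsection{Ellipticity with the Bianchi gauge}
\begin{theorem}\label{index}
At every $y\in\mathcal M$ the operator
$$\mathcal Pk=\big((E'+KV)k,\ q'k,\ Vk|_{\partial S}\big),\qquad
\mathcal P:\mathcal H\to\mathcal F\times\mathcal B\times C^{m-1,\alpha}(\partial S;T^*S),$$
is elliptic, and it is Fredholm of index $0$.
\end{theorem}
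\begin{proof}
The interior symbol is that of $\Delta$, by \eqref{lap}. Along $\partial S$ put
$$b_t=h^T-2tvg^T,\quad Y=h(\mathbf n,\cdot)^T,\quad z=\tfrac12h(\mathbf n,\mathbf n),\quad w=h(\mathbf n,\mathbf n)-4v.$$
For every $t$, the quantities $(b_t,Y,z,w,\sigma)$ determine $k$. Let $D$ be the derivative along $\mathbf n$, applied to the Cartesian components of $k$ before forming these quantities. In this proof $d$, $\dv$ and $\tr$ are tangential, and $\mathring b$ is the trace free part of $b$.

Up to nonvanishing factors and lower order terms, the boundary operators are $b_1$, $D\sigma$, $H'-2Dv$ and $\beta h$. The principal part of $H'$ is $\frac12D\tr h^T-\dv Y$. So, again up to lower order terms,
\begin{align*}
H'-2Dv&=\tfrac12D\tr b_1-\dv Y,\\
\beta h(\mathbf n)&=\tfrac12D\tr b_1-\dv Y-\tfrac12Dw,\\
(\beta h)^T&=-DY+dz-\dv\mathring b_1.
\end{align*}
After invertible row operations, the boundary operator is therefore the member $t=1$ of the family
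$$B_tk=\Big(b_t,\ D\sigma,\ Dw,\ DY-t(dz-\dv\mathring b_t),\ (1-t)Dz+t(\tfrac12D\tr b_t-\dv Y)\Big).$$

The decaying model solutions are constant vectors times $e^{i\zeta\cdot x+|\zeta|x^0}$. For these, $B_tk=0$ gives $b_t=\sigma=w=0$ and
$$|\zeta|Y=itz\zeta,\qquad(1-t)|\zeta|z=it\,\zeta\cdot Y.$$
Hence $(1-t+t^2)z=0$, so $z=0$ and $Y=0$. Thus $B_t$ satisfies the complementing condition for every $t\in[0,1]$ and every metric.

Now switch off the lower order terms, and then form the principal operator and $B_t$ with the metric $tg+(1-t)g_F$. At $t=0$ we reach the flat Laplacian, with Dirichlet data for $h^T$ and Neumann data for the remaining components. By Lemma \ref{fred} this problem is invertible, and the index is constant along the deformation.
\end{proof}

\subsection{Ellipticity with the divergence gauge}
In the model problem $v$ and $\sigma$ are harmonic, and the equations for $h$ are
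$$2Ein'(h)+L_Wg=0,\qquad W=-\dv h,\qquad W|_{x^0=0}=0,$$
where $Ein$ is the Einstein tensor. The other boundary conditions are unchanged. Consider a decaying solution with tangential frequency $\zeta\neq0$.

A decaying vector field $Z$ of this frequency with $\dv L_Zg=0$ and $Z|_{x^0=0}=0$ is zero. Indeed, integration by parts shows that it is a Killing field. Since $\dv Ein'(h)=0$, this applies to $W$. Therefore $\dv h=0$ and $Ric'(h)=0$.

Solve the ODE $\Delta X=-\beta h$ for a decaying $X$ with $X|_{x^0=0}=0$. Adding $L_Xg$ to $h$ does not change $Ric'(h)$, nor $h^T$ and $H'$ on the boundary. So $(h+L_Xg,v,\sigma)$ solves the model problem of \S3.1 and must vanish. Then $\dv L_Xg=-\dv h=0$, so $X=0$ and $h=0$. This is the complementing condition.

The same argument applies to plane waves on $\mathbb R^3$ of real nonzero frequency, with the boundary conditions omitted. It shows that the interior symbol is invertible.

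\subsection{Back to $g_S$}
The operators $V$ and $\beta$ have the same principal part. By \eqref{Piq}, so do $q'$ and $\Pi'$, up to invertible factors. The substitution $g=e^{2u}g_S$ is invertible and involves no derivatives, so it preserves ellipticity. Thus \S3.1 and \S3.2 prove Theorem \ref{T1}.\qed

\section{Manifold Theorem}
Theorem \ref{T2} will follow from the next two statements.

\begin{theorem}\label{local}
For each $\tilde y\in\mathbb E$ there are finitely many $e_j\in\mathcal B$ such that the map
\begin{equation}\label{chi}
\chi=q+\sum_j\langle p,e_j\rangle e_j:\ \mathcal M\to\mathcal B
\end{equation}
has the following property. There are an open ball $\mathcal O\subset\mathcal B$, an open ball $\mathcal N$ in a Banach space, and a smooth map $\Psi:\mathcal O\times\mathcal N\to\mathcal M$ with $\chi(\Psi(b,n))=b$, which is a homeomorphism onto an open neighborhood of $\tilde y$ in $\mathbb E$.
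\end{theorem}

\begin{proposition}\label{uc}
Let $y\in\mathbb E$ and $k\in\mathcal H$ satisfy $E'k=0$, $q'k=0$ and $p'k=0$. Then $k=K_yX$ for some $X\in\mathcal X$. The field $X$ can be chosen to depend continuously on $(y,k)$ in $C^2_{loc}$, with a bound $|X|\le Cr$ that is locally uniform in $(y,k)$.
\end{proposition}

\subsection{Proof of Theorem \ref{local}}
We assume Proposition \ref{uc} here. Operators without a subscript are taken at $\tilde y$. Let $\mathcal H_0=\{k\in\mathcal H:Vk|_{\partial S}=0\}$, so that $V\mathcal H_0\subset\mathcal W$, and let
$$\mathcal P_0=(E'+KV,\ q'):\mathcal H_0\to\mathcal F\times\mathcal B.$$
By Theorem \ref{index}, the kernel $\mathcal K$ of $\mathcal P_0$ has finite dimension $N$, and its image has codimension at most $N$.

\smallskip
\emph{Step 1: the cokernel.} Let $k\in\mathcal K$. Differentiating Lemma \ref{gauge}(a) gives $(E'k,KX)=0$. By \eqref{adj} it follows that $\int\langle Vk,VKX\rangle=0$ for all $X\in\mathcal X$. Lemma \ref{gauge}(b) now gives
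$$Vk=0,\qquad E'k=0.$$
Hence \eqref{adj} and Green's identity yield
\begin{equation}\label{orth}
(f,k)+\langle p'k,b\rangle=0\qquad\text{for all }(f,b)\in\operatorname{Im}\mathcal P_0.
\end{equation}

Choose a basis $k_1,\dots,k_N$ of $\mathcal K$ such that $k_1,\dots,k_d$ span $\mathcal K\cap\ker p'$. Below, $i$ ranges over $1,\dots,d$ and $j$ over $d+1,\dots,N$. The pairings are nondegenerate, so we can choose $T_i\in\mathcal F$ dual to the $k_i$, and $e_j\in\mathcal B$ dual to the $p'k_j$. Testing \eqref{orth} first with the $k_i$ and then with the $k_j$ shows that the $N$ vectors $(T_i,0)$ and $(0,e_j)$ are independent modulo $\operatorname{Im}\mathcal P_0$. They therefore span a complement of it.

The $T_i$ cannot be omitted. At the flat solution, $K((1-r^{-1})\partial_1)$ is a nonzero element of $\mathcal K\cap\ker p'$.

\smallskip
\emph{Step 2: a submersion.} Define $\chi$ by \eqref{chi}, and define the smooth map
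$$\mathcal G:\mathcal M\times\mathcal W\times\mathbb R^d\to\mathcal F\times\mathcal B,\qquad
\mathcal G(y,W,a)=\Big(E(y)+K_yW+\sum a_iT_i,\ \chi(y)\Big).$$
On the vectors $(k,Vk,a)$ with $k\in\mathcal H_0$, its derivative at $(\tilde y,0,0)$ is
$$(k,a)\mapsto\mathcal P_0k+\Big(\sum a_iT_i,\ \sum\langle p'k,e_j\rangle e_j\Big).$$
This operator is Fredholm. Its image contains each $(T_i,0)$, and it contains $(0,e_j)$ as the image of $(k_j,0)$. So the image also contains $\operatorname{Im}\mathcal P_0$, and by Step 1 the operator is onto. Thus the derivative of $\mathcal G$ has a bounded right inverse. By the implicit function theorem, $\mathcal G$ is a projection in suitable smooth coordinates near $(\tilde y,0,0)$.

\smallskip
\emph{Step 3: the auxiliary unknowns vanish.} It remains to show that, for $y$ near $\tilde y$,
\begin{equation}\label{aux}
E(y)+K_yW+\sum a_iT_i=0\quad\Longrightarrow\quad W=0,\ a=0.
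\end{equation}
Then the zero set of the first component of $\mathcal G$ is locally $\mathbb E\times\{0\}\times\{0\}$, and the coordinates of Step 2 supply $\Psi$.

Consider the operator
$$\Lambda_y:\mathcal X\to C^{0,\alpha}_{\delta+1}\times\mathbb R^d,\qquad
\Lambda_yX=\big(V_yK_yX,\ (T_1,K_yX)_y,\dots,(T_d,K_yX)_y\big).$$
At $\tilde y$ its first component is onto, by Lemma \ref{gauge}(b). By Proposition \ref{uc} we have $k_i=KX_i$ with $X_i\in\mathcal X$, and $\Lambda_{\tilde y}$ maps the $X_i$ to the standard basis of $\{0\}\times\mathbb R^d$. So $\Lambda_{\tilde y}$ is onto. Surjectivity is an open condition, so $\Lambda_y$ is onto for $y$ near $\tilde y$.

Pair the equation in \eqref{aux} with $K_yX$. By Lemma \ref{gauge}(a) and \eqref{adj},
$$\int_S\langle W,f\rangle+a\cdot c=0\qquad\text{for every }(f,c)\in\operatorname{Im}\Lambda_y.$$
Hence $W=0$ and $a=0$.\qed

\subsection{Proof of Proposition \ref{uc}}
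We begin with a uniqueness lemma for first order systems.

\begin{lemma}\label{carleman}
Let $g$ be a $C^2$ metric on $S$. Let $Z$ be a continuous vector valued function and $\eta$ a continuous vector valued $1$-form on $S$, both zero at all points of $\partial S$. Suppose that the distributions $\partial_rZ$, $d\eta$, $d^*\eta$ are continuous in the interior, and that on each bounded set
$$|\partial_rZ|+|d\eta|+|d^*\eta|\le C(|Z|+|\eta|).$$
Then $Z=0$ and $\eta=0$.
\end{lemma}
\begin{proof}
Extend $g$ slightly across $\partial S$, and extend $Z$ and $\eta$ by zero. The hypothesis survives a conformal change, so assume $|dr|=1$. Let $\mathsf D=d+d^*$, acting on forms of all degrees. As $\eta$ is continuous and vanishes on $\partial S$, the extension creates no boundary term in $\mathsf D\eta$. So $\mathsf D\eta$ is locally bounded, and $\eta\in H^1_{loc}$ by ellipticity. The operator $c=dr\wedge{}-\iota_{\nabla r}$ is a pointwise isometry, and $\mathsf D(f\zeta)=f\mathsf D\zeta+f'c\zeta$ for $f=f(r)$.

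Suppose $Z$ and $\eta$ vanish for $r\le r_0$. It suffices to show that they vanish for $r\le r_0+\epsilon$, for some $\epsilon>0$. For $\tau>0$ put
$$w=\tfrac\tau2(r_0+2\epsilon-r)^2,\qquad f=-w',\qquad\mathsf D_w=e^w\mathsf De^{-w}=\mathsf D+fc.$$
Let $\zeta\in H^1$ be supported in the shell $r_0\le r\le r_0+2\epsilon$, where $0\le f\le2\epsilon\tau$. Since $\mathsf D$ is symmetric and $f'=-\tau$, expanding the $L^2$ norms gives
$$\|\mathsf D_w\zeta\|^2-\|\mathsf D(c\zeta)+f\zeta\|^2=2\tau\|\zeta\|^2+\|\mathsf D\zeta\|^2-\|\mathsf D(c\zeta)\|^2.$$
By the Weitzenb\"ock formula, $\|\mathsf D\zeta\|^2=\|\nabla\zeta\|^2+O(\|\zeta\|^2)$. Also $|\nabla(c\zeta)|\le|\nabla\zeta|+C|\zeta|$. Hence
\begin{align*}
\|\mathsf D(c\zeta)\|^2-\|\mathsf D\zeta\|^2&\le C\|\zeta\|\big(\|\mathsf D\zeta\|+\|\zeta\|\big)\\
&\le C\|\zeta\|\|\mathsf D_w\zeta\|+C(1+\epsilon\tau)\|\zeta\|^2,
\end{align*}
with $C$ independent of $\tau$ and of small $\epsilon$. Fix $\epsilon$ with $C\epsilon\le\frac12$. For large $\tau$ we obtain
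\begin{equation}\label{carl}
\tau\|\zeta\|^2\le2\|\mathsf D_w\zeta\|^2.
\end{equation}

Let $\Sigma=\{r_0\le r\le r_0+\epsilon\}$. Gronwall's inequality gives $|Z|\le C\int_{r_0}^r|\eta|$ along each ray. As $w$ is decreasing on $\Sigma$, this implies $\|e^wZ\|_\Sigma\le C\|e^w\eta\|_\Sigma$. Therefore $\|e^w\mathsf D\eta\|_\Sigma\le C\|e^w\eta\|_\Sigma$.

Apply \eqref{carl} to $\zeta=e^w\rho\eta$, where the cutoff $\rho$ equals $1$ for $r\le r_0+\epsilon$ and $0$ for $r\ge r_0+2\epsilon$. On the outer half of the shell $2w\le\tau\epsilon^2$, so
$$\tau\|e^w\eta\|_\Sigma^2\le C\|e^w\eta\|_\Sigma^2+Ce^{\tau\epsilon^2}.$$
On $\Sigma$ we have $2w\ge\tau\epsilon^2$, so $(\tau-C)\|\eta\|^2_\Sigma\le C$. Letting $\tau\to\infty$ gives $\eta=0$ on $\Sigma$, and then $Z=0$ there.
\end{proof}

\emph{Step 1: the equations in a frame.} Let $\theta=(g_{ij})^{1/2}dx$, an orthonormal coframe viewed as an $\mathbb R^3$-valued $1$-form. Let $\omega$ be its connection form, and write $d\Phi=P\theta$. Put $*\theta=(\theta^2\wedge\theta^3,\theta^3\wedge\theta^1,\theta^1\wedge\theta^2)$. Then $F=(\theta,\omega,\Phi,P)$ is of class $C^1$ and satisfies
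\begin{equation}\label{frame}
\begin{gathered}
d\theta=-\omega\wedge\theta,\qquad d\omega=\Omega-\omega\wedge\omega,\qquad d\Phi=P\theta,\\
d(P\theta)=0,\qquad d(P{*\theta})=Q\,\theta^1\wedge\theta^2\wedge\theta^3.
\end{gathered}
\end{equation}
The last equation is the harmonic map equation, with $Q$ a smooth function of $(\Phi,P)$. In dimension three the curvature form $\Omega$ is a linear function of $Ric_{ab}=G(P_a,P_b)$. We regard it in this way as a smooth function of $(\theta,\Phi,P)$. In particular $\Omega\in C^{1,\alpha}_{2\delta+2}$.

Each equation in \eqref{frame} equates $d$ of an algebraic expression in $F$ with another algebraic expression in $F$. So the linearized system makes sense, in distributions, for variations that are merely continuous.

\smallskip
\emph{Step 2: the variation defined by $k$.} Let $y_t=y+tk$, with metric $g_t$. Let $M_t:(TS,g_t)\to(TS,g)$ be the bundle isometry that maps the unit normal of each sphere $\{r=\text{const}\}$ to its unit normal, and acts on the tangent planes of the sphere by a positive $g$-symmetric map. The coframes $\theta_t=\theta\circ M_t$ define quadruples $F_t$. Since $E'k=0$, these solve \eqref{frame} up to $O(t^2)$. So the derivative $\dot F=(\dot\theta,\dot\omega,\dot\Phi,\dot P)$ at $t=0$ solves the linearized system. We have $\dot\theta\in C^{2,\alpha}_\delta$ and $\dot\omega\in C^{1,\alpha}_{\delta+1}$.

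Along $\partial S$, the vector $\theta_t(\mathbf n_t)$ is constant in $t$, and $\theta_t|_{T\partial S}$ is determined by $g_t^T$. By the Gauss--Weingarten formulas, $\omega_t|_{T\partial S}$ is then determined by $g_t^T$ and $A_t$. Likewise $P_t$ is determined by $g_t^T$, $\Phi_t|_{\partial S}$ and $\mathbf n_t(\Phi_t)$. The hypothesis $q'k=p'k=0$ says that these Cauchy data have zero variation. Hence
\begin{equation}\label{bdry}
\dot\theta|_{T\partial S}=0,\quad\dot\omega|_{T\partial S}=0,\quad\dot\Phi=0,\quad\dot P=0\qquad\text{on }\partial S.
\end{equation}

\smallskip
\emph{Step 3: the radial gauge.} The system \eqref{frame} is invariant under diffeomorphisms and under rotations of the frame. Let $X$ be a vector field and $\lambda$ an $\mathfrak{so}(3)$-valued function. Put $\hat X=\theta(X)$ and $\kappa=\lambda+\omega(X)$, and write $\nabla\hat X=d\hat X+\omega\hat X$ and $\nabla\kappa=d\kappa+[\omega,\kappa]$. By Cartan's formula, $X$ and the rotation $\theta\mapsto e^{-t\lambda}\theta$ generate the variation
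$$F_{X,\lambda}=\big(\nabla\hat X-\kappa\theta,\ \ \nabla\kappa+\iota_X\Omega,\ \ d\Phi(X),\ \ dP(X)+P\lambda\big).$$
It solves the linearized system in the interior when $X$ and $\lambda$ are smooth. By approximation, the same holds when they are $C^1$.

Choose $(\hat X,\kappa)$ to vanish on $\partial S$ and to solve, along each ray,
\begin{equation}\label{ode}
\nabla_{\partial_r}\hat X=\dot\theta(\partial_r)+\kappa\,\theta(\partial_r),\qquad
\nabla_{\partial_r}\kappa=\dot\omega(\partial_r)-\Omega(X,\partial_r).
\end{equation}
This ODE is linear with $C^1$ coefficients, so its solution exists on all of $S$ and is $C^1$. The difference
$$U=(\bar\theta,\bar\omega,\bar\Phi,\bar P)=\dot F-F_{X,\lambda}$$
is a continuous solution of the linearized system, with $\bar\theta(\partial_r)=0$ and $\bar\omega(\partial_r)=0$. Together with \eqref{bdry}, this shows that $U=0$ on $\partial S$.

\smallskip
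\emph{Step 4: $U$ vanishes.} The first line of \eqref{frame} shows that $d\bar\theta$, $d\bar\omega$ and $d\bar\Phi$ are linear in $U$ with continuous coefficients. In the radial gauge, $L_{\partial_r}\bar\theta=\iota_{\partial_r}d\bar\theta$ and $L_{\partial_r}\bar\omega=\iota_{\partial_r}d\bar\omega$. So the Cartesian components $Z$ of $(\bar\theta,\bar\omega,\bar\Phi)$ satisfy $|\partial_rZ|\le C|U|$ on bounded sets.

Put $\eta=\bar P\theta$, so that $|\eta|=|\bar P|$ and $*\eta=\bar P{*\theta}$. The second line of \eqref{frame} gives
$$d\eta=-d(P\bar\theta),\qquad d{*\eta}=-d(P\,\overline{*\theta})+O(|U|),$$
where $\overline{*\theta}$, the variation of $*\theta$, is built from the products $\theta^a\wedge\bar\theta^b$. Since $P$ and $\theta$ are $C^1$ and $d\bar\theta=O(|U|)$, both right sides are continuous and $O(|U|)$. Lemma \ref{carleman} gives $U=0$.

\smallskip
\emph{Step 5: the field $X$.} We now have $\xi=d\Phi(X)$ and
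\begin{equation}\label{transport}
\nabla\hat X=\dot\theta+\kappa\theta,\qquad\nabla\kappa=\dot\omega-\iota_X\Omega.
\end{equation}
As $\kappa$ is skew, the first equation gives $h=L_Xg$. Thus $k=K_yX$. By \eqref{ode},
$$|\nabla_{\partial_r}\hat X|\le C(1+|\kappa|),\qquad|\nabla_{\partial_r}\kappa|\le Cr^{-1-\delta}(1+|\hat X|/r).$$
Since $r^{-1-\delta}$ is integrable, Gronwall's inequality bounds $\kappa$ and $|X|/r$. Bootstrapping in \eqref{transport} gives $\kappa\in C^{1,\alpha}_0$ and $X\in C^{2,\alpha}_{-1}$. Then $L_Xg_F=h-L_X(g-g_F)\in C^{1,\alpha}_\delta$, so $X\in\mathcal X$.

These bounds are locally uniform in $(y,k)$. The coefficients of \eqref{ode} depend continuously on $(y,k)$ in $C^1_{loc}$, and hence so does $(\hat X,\kappa)$. By \eqref{transport}, $X$ depends continuously on $(y,k)$ in $C^2_{loc}$.\qed

\subsection{Proof of Theorem \ref{T2}}
Take $\chi$ and $\Psi$ from Theorem \ref{local}, and let $\mathcal U$ be the image of $\Psi$. We claim that two points of $\mathcal U$ are equivalent under $\mathcal D$ exactly when $\chi$ takes the same value at them. One direction holds because $q$ and $p$ are invariant.

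For the other, join the two points by a path $y_t=\Psi(b,n_t)$, with $n_t$ a line segment. Fix $t$ and let $k=\dot y_t$. At $y_t$ we have $E'k=0$ and $\chi'k=0$. Given $e\in\mathcal B$, the derivative $l$ of $\Psi$ in the direction $(e,0)$ satisfies $E'l=0$ and $\chi'l=e$. Apply Green's identity at $y_t$. The extra term in \eqref{chi} contributes an expression symmetric in $k$ and $l$, so
$$0=\langle p'k,q'l\rangle-\langle p'l,q'k\rangle=\langle p'k,\chi'l\rangle-\langle p'l,\chi'k\rangle=\langle p'k,e\rangle.$$
Hence $p'k=0$, and then $q'k=\chi'k=0$.

Proposition \ref{uc} gives $\dot y_t=K_{y_t}X_t$. The fields $X_t$ vanish on $\partial S$, are continuous in $t$ with values in $C^2_{loc}$, and satisfy $|X_t|\le Cr$. So $-X_t$ generates $C^2$ diffeomorphisms $\psi_t$ of $S$, $0\le t\le1$, which fix $\partial S$ pointwise. They satisfy
$$\tfrac d{dt}\psi_t^*y_t=\psi_t^*(\dot y_t-K_{y_t}X_t)=0.$$
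Thus $\psi_1^*y_1=y_0$, and $\psi_1\in\mathcal D$ by Lemma \ref{group}. This proves the claim.

By Lemma \ref{group}, the image of $\mathcal U$ in the Hausdorff space $\mathcal E_C$ is open. By the claim, $\chi$ induces a continuous bijection from this image onto $\mathcal O$. Its inverse is induced by the smooth map $s=\Psi(\cdot,n)$, for any fixed $n$, and so is continuous. These charts cover $\mathcal E_C$, which is nonempty since it contains the flat solution. The transition between two charts is $\chi_2\circ s_1$, which is smooth. So $\mathcal E_C$ is a $C^\infty$ manifold modelled on the infinite dimensional space $\mathcal B$.

In a chart, $\Pi$ is the smooth map $\Pi\circ s$. Since $\chi\circ s=Id$, the derivative of $q\circ s$ differs from the identity by an operator of finite rank. By \eqref{Piq}, $\Pi'$ is the sum of two operators. The first is $q'$ followed by a triangular isomorphism. The second consists of multiples of $v|_{\partial S}$ in the last two entries, and it is compact because $C^{m,\alpha}(\partial S)\subset C^{m-1,\alpha}(\partial S)$ is compact. Hence the derivative of $\Pi\circ s$ is Fredholm of index $0$.\qed

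\section{Appendix}
\subsection{The Laplacian on weighted spaces}
We quote three classical facts.
\begin{itemize}
\item For $l\ge2$, the flat Laplacian $C^{l,\alpha}_\nu(\mathbb R^3)\to C^{l-2,\alpha}_{\nu+2}(\mathbb R^3)$ is bijective if $0<\nu<1$, and onto if $-1<\nu<0$; see \cite{Me,LP}. A right inverse has the kernel $(4\pi|x-z|)^{-1}$, from which one subtracts $(4\pi(1+|z|))^{-1}$ in the second case.
\item An elliptic system with complementing boundary conditions satisfies the Schauder estimates up to the boundary \cite{ADN}.
\item The index is constant along a norm continuous path of operators with closed range and finite dimensional kernel \cite[IV.5.17]{Ka}.
\end{itemize}

\begin{lemma}\label{fred}
Let $0<\nu<1$ and $2\le l\le m$. On vector valued functions consider
$$\mathcal TU=\big(-g^{ij}\partial_i\partial_jU+a^i\partial_iU+bU,\ \ BU\big),$$
where $g-g_F\in C^{l,\alpha}_\delta$, $a\in C^{l-2,\alpha}_{\delta+1}$ and $b\in C^{l-2,\alpha}_{\delta+2}$. Suppose that $B$ consists of boundary operators of orders $j\in\{0,1\}$ with $C^{l-j,\alpha}$ coefficients, and satisfies the complementing condition. Regard $\mathcal T$ as a map from $C^{l,\alpha}_\nu$ to the product of $C^{l-2,\alpha}_{\nu+2}$ and the spaces $C^{l-j,\alpha}(\partial S)$.

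{\rm(a)} $\mathcal T$ has closed range and finite dimensional kernel. So its index is constant along continuous families of such operators.

{\rm(b)} If $\pi$ is a smooth field of orthogonal projections along $\partial S$, then $U\mapsto(\Delta_{g_F}U,\ \pi U,\ (1-\pi)\partial_rU)$ is an isomorphism.
\end{lemma}
\begin{proof}
(a) On $\{r\ge R\}$ the interior operator differs from the flat Laplacian by an operator of norm $O(R^{-\delta})$. Take $R$ large. Apply the first fact to a cutoff of $U$ supported there, and the Schauder estimates on $\{r\le3R\}$. This gives
$$\|U\|\le C\big(\|\mathcal TU\|+\|U\|_{C^0(\{r\le3R\})}\big),$$
and the last term is compact.

(b) After subtracting a Newtonian potential, we look for a harmonic $U$ with given boundary data. The Dirichlet principle provides it, since the condition on $(1-\pi)\partial_rU$ is the natural boundary condition and Hardy's inequality gives coercivity. This solution is $O(r^{-1})$, and it has the required regularity by Schauder theory. Conversely, a harmonic function in $C^0_\nu$ is $O(r^{-1})$. So zero boundary data force $\int|\nabla U|^2=0$, and $U=0$.
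\end{proof}

\subsection{Variation of the action}
We prove Lemma \ref{green}. First let $k$ and $l$ be supported in $\{r<R\}$. With $s_g$ the scalar curvature, put
$$I=\int_{\{r\le R\}}\big(s_g-\tr\Phi^*G\big)+2\int_{\partial S}H\,d\mu.$$
The standard first variation formulas for the Einstein--Hilbert action and for the energy give, for $k=(h,v,\sigma)$ and at any point of $\mathcal M$,
$$I'k=-(E,k)+\int_{\partial S}\big(\langle Hg^T-A,h^T\rangle-4\mathbf n(u)v-4e^{-4u}\mathbf n(\phi)\sigma\big)\,d\mu.$$
Substitute $h^T=e^{2u}q_1'k+2vg^T$ and use $\tr(Hg^T-A)=H$. The boundary term becomes
$$\int_{\partial S}\big(p_1\cdot q_1'k+2q_2v-4q_3\sigma\big)=\langle p,q'k\rangle+J'k,\qquad J=\int_{\partial S}(2uq_2-4\phi q_3).$$
Thus $(I-J)'k=-(E,k)+\langle p,q'k\rangle$. Differentiating in the direction $l$ at a point where $E=0$ gives
$$(I-J)''(k,l)=-(E'l,k)+\langle p'l,q'k\rangle+\langle p,q''(k,l)\rangle.$$
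The left side and the last term are symmetric in $k$ and $l$, which proves the identity. For $\frac12<\nu<\delta$, both sides of the identity are continuous in the $C^2_\nu$ norm, and cutoffs of any element of $\mathcal H$ converge to it in that norm. The general case follows.\qed

\end{document}
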